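# On the nonexistence of short recurrences for near-optimal Krylov approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Faber–Manteuffel theorem excludes a short recurrence for the Arnoldi basis of a general matrix. It leaves open whether a short recurrence can come close to the GMRES residual, a question asked by Greenbaum in 1997. We give a negative answer for all deterministic methods built from matrix-vector products, linear combinations and inner products. To stay within any prescribed factor of $k$ GMRES steps, such a method needs on the order of $k^2$ inner products, however many iterations and however much storage it uses. For Krylov methods the bound persists, up to logarithmic factors, in every fixed neighborhood of the unitary matrices. The proof turns a progressive construction of scalar products into a strategy for an adversary.

## 1 Introduction

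This article concerns the cost of approximating the GMRES residual of a linear system $A\mathbf x=\mathbf b$ of order $n$. With starting vector zero, the $k$th residual satisfies
$$
\|\mathbf r_k\|=\min\{\|p(A)\mathbf b\|:\ \deg p\le k,\ p(0)=1\}. \tag{1.1}
$$
The Arnoldi process delivers it with $k$ products by $A$ and about $k^2/2$ inner products.

For some matrices $\mathcal O(k)$ inner products suffice. Faber & Manteuffel [6] characterized the matrices with a short Arnoldi recurrence. Coupled recurrences cover unitary matrices [7, 9] and, more generally, matrices for which $A^*$ is a rational function of $A$ up to a term of low rank [1, 2].

These results concern exact orthogonality or exact minimization. In practice one would accept a residual a hundred times larger, obtained after ten times as many steps. Greenbaum [8, Chapter 6] asks whether a short recurrence can guarantee such a *near-optimal* approximation for general matrices. The known bound for QMR does not provide this, since it involves the condition number of the Lanczos basis [8, Chapter 5]. The examples of [11] concern particular methods. To our knowledge, the general question has remained open.

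A negative answer has to cover recurrences of every shape. We therefore only count operations.

**Definition 1.1.** A *method* maintains a list of vectors in $\mathbb R^n$, initially consisting of $\mathbf b$. It may

1. append a linear combination of listed vectors;
2. append the product of a listed vector by $A$ or $A^T$;
3. append an auxiliary vector of its own choice;
4. compute the inner product of two listed vectors.

All choices, including coefficients and auxiliary vectors, are arbitrary deterministic functions of $A$ and of the inner products computed so far. The output $\mathbf x$ is a listed vector. A *$(T,m)$-method* uses at most $T$ operations of types 2 and 3, and at most $m$ of type 4. It is a *Krylov method* if $\mathbf x$ is assembled from $\mathbf b$ using only linear combinations and products by $A$, the other operations serving to find coefficients.

Arithmetic is exact. Storage, linear combinations and scalar computations are free. Unpreconditioned BiCG, QMR, CGS, BiCGStab and IDR($s$), with any deterministic choice of shadow vectors, are Krylov methods in this sense. So are restarted and truncated GMRES. CG on the normal equations is a method, but not a Krylov method. Complex arithmetic can be simulated on real and imaginary parts, which changes $T$ and $m$ by constant factors.

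**Theorem 1.2.** *There are absolute constants $c,C>0$ with the following property. Let $k,T\ge1$ be integers and $0<\varepsilon\le1/10$. In each case below there is a nonsingular real matrix $A$, of order at most $C(k+T)^C$, such that for every $(T,m)$-method there is a vector $\mathbf b\ne0$ with*
$$\|\mathbf r_k\|\le\varepsilon\|\mathbf b\|$$
*for which the output $\mathbf x$ obeys the stated bound.*

*(a) Let $k\ge C$ and $m\le ck^2$. Then $\|\mathbf b-A\mathbf x\|\ge(1-\varepsilon)\|\mathbf b\|$. Here $\kappa(A)\le CT^3k^6\varepsilon^{-4}$, and the order of $A$ does not depend on $\varepsilon$.*

*(b) Let $k\ge C\log(k/\varepsilon)$ and $m\le c\,(k/\log(k/\varepsilon))^2$. Then $\|\mathbf b-A\mathbf x\|\ge\|\mathbf b\|/2$. Here $\kappa(A)\le 250\,T^3$.*

*(c) Let $0<\delta\le1$, $\delta k\ge C\log(k/\varepsilon)$ and $m\le c\,(\delta k/\log(k/\varepsilon))^2$, and consider Krylov methods only. Then $\|\mathbf b-A\mathbf x\|\ge(1-\varepsilon)\|\mathbf b\|$. Here $\|A-U\|\le\delta$ for a permutation matrix $U$.*

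**Corollary 1.3.** *Suppose that for all $k$ and $n$ some $(T_k,m_k)$-method guarantees $\|\mathbf b-A\mathbf x\|\le\Lambda\|\mathbf r_k\|$ for all nonsingular systems of order $n$.*

*(i) If $\Lambda$ is any finite function of $k$ and $n$, then $m_k>ck^2$ for large $k$.*

*(ii) If $T_k$ is polynomially bounded in $k$, and $\Lambda$ is polynomially bounded in $k$, $n$ and $\kappa(A)$, then $m_k\ge c'k^2/\log^2k$ for some $c'>0$ and all large $k$.*

Thus a recurrence with a bounded number of inner products per step needs on the order of $k^2$ steps to compete with $k$ steps of GMRES. The order in (i) is sharp, because GMRES attains it.

Beckermann, Mertens & Vandebril [2] use the expression of GMRES residuals as kernel polynomials, update these progressively, and show that a few such residuals can carry the entire long part of the Arnoldi recurrence. Our construction resembles this mechanism, run in the opposite direction. We build a scalar product one orthonormal polynomial at a time, so that the past is coupled to the future through a single vector. That vector is chosen only after the method has spent a further batch of inner products.

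Section 2 develops the updating formula. Section 3 shows how to hide the updates from quadratically many measurements. Section 4 realizes the resulting scalar products by weighted shifts and proves the results above. Section 5 relates them to other lower bounds and to sketching.

Vectors are set in bold. We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, $\preceq$ for the semidefinite order, and $\kappa(A)=\|A\|\|A^{-1}\|$. The real polynomials of degree at most $d$ form the space $\mathcal P_d$, and $|p|$ is the Euclidean norm of the coefficients $p_0,\dots,p_d$ of $p$. A *form* $W$ is a symmetric bilinear form on $\mathcal P_d$. We put $W_{ij}=W(z^i,z^j)$ and $\operatorname{tr}W=\sum_iW_{ii}$.

## 2 Towards a progressive construction of scalar products

In §2.1 we recall the kernel polynomial formula, without the usual ordering by degree. In §2.2 we modify a scalar product so that its kernel polynomial acquires exactly one new term.

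### 2.1 Kernel polynomials and the GMRES residual

Let $q_0,\dots,q_k$ be the orthonormal polynomials for the scalar product $(p(A)\mathbf b)^Tq(A)\mathbf b$. The minimizer in (1.1) is a multiple of $\sum_i q_i(0)q_i$, and $\|\mathbf r_k\|^{-2}=\sum_iq_i(0)^2$. This classical formula underlies the progressive update in [2, §§2.3–2.4]. It depends only on the following property.

**Definition 2.1.** Let $W$ be a positive definite form. A $W$-orthonormal sequence $q_0,\dots,q_j\in\mathcal P_d$ is a *chain* if all polynomials in its $W$-orthogonal complement $Z$ vanish at $0$.

For a chain we have $p(0)=\sum_iq_i(0)W(q_i,p)$ for all $p\in\mathcal P_d$. The inequalities of Cauchy–Schwarz and Bessel give
$$
W(p,p)\ge\Big(\sum_{i=0}^jq_i(0)^2\Big)^{-1}\qquad\text{if }p(0)=1. \tag{2.1}
$$

### 2.2 An updating formula

Given a chain, fix a $W$-orthonormal basis of $Z$ and use it to identify $Z$ with $\mathbb R^\nu$, where $\nu=d-j$. For $\mathbf g\in\mathbb R^\nu$ and a symmetric matrix $E$ of order $\nu$, let $[\mathbf g,E]$ be the form with matrix
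$$
\begin{bmatrix}0&0&0\\0&0&\mathbf g^T\\0&\mathbf g&E\end{bmatrix}.
$$
The three blocks refer to $(q_0,\dots,q_{j-1})$, to $q_j$, and to $Z$.

**Proposition 2.2.** *Let $\|\mathbf g\|=1$ and $\|E\|\le1/10$.*

*(a) For $0<\rho\le1$ there are $\alpha\in(0,1)$ and $\mathbf y\in Z$, with $\|\mathbf y\|\le3/2$ and $\mathbf g^T\mathbf y\ge9/10$, such that $W'=W+\alpha[\mathbf g,E]$ is positive definite and*
$$
q_{j+1}=\rho\,q_j-\mathbf y \tag{2.2}
$$
*extends $q_0,\dots,q_j$ to a chain for $W'$. Its complement is $Z'=\{\mathbf v\in Z:\mathbf g^T\mathbf v=0\}$, and $q_{j+1}(0)=\rho\,q_j(0)$.*

*(b) There are $\alpha\in(0,2)$ and $\mathbf y\in Z$, with $\|\mathbf y\|\le5/2$, such that $W+\alpha[\mathbf g,E]$ is positive semidefinite and has $q_j-\mathbf y$ in its null space.*

*Proof.* Put $H=(I+\alpha E)^{-1}$ and $\varphi(\alpha)=\alpha^2\mathbf g^TH\mathbf g$. The function $\varphi$ is continuous on $[0,2]$, with $\varphi(0)=0$, $\varphi(1)>1/2$ and $\varphi(2)>1$.

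For (a), choose $\alpha\in(0,1)$ with $\varphi(\alpha)=\rho^2/(1+\rho^2)\le1/2$. The Schur complement $S=H^{-1}-\alpha^2\mathbf g\mathbf g^T$ satisfies
$$
0.45\,I\preceq(1-\varphi)H^{-1}\preceq S\preceq1.1\,I,\qquad S^{-1}\mathbf g=\frac{H\mathbf g}{1-\varphi}.
$$
Hence $W'$ is positive definite. Set $\mathbf y=S^{-1}\mathbf g/(\mathbf g^TS^{-1}\mathbf g)^{1/2}$. Then $\mathbf y^TS\mathbf y=1$ and $\mathbf g^T\mathbf y=(\mathbf g^TS^{-1}\mathbf g)^{1/2}=\rho/\alpha$. The bounds on $S$ give the two bounds on $\mathbf y$. Moreover,
$$
W'(q_j,q_{j+1})=\rho-\alpha\mathbf g^T\mathbf y=0,\qquad W'(q_{j+1},q_{j+1})=\mathbf y^TS\mathbf y=1.
$$
Since $H^{-1}\mathbf y$ is a multiple of $\mathbf g$, the space $Z'$ is $W'$-orthogonal to $q_j$ and $q_{j+1}$. The rows of $q_0,\dots,q_{j-1}$ are unchanged. By dimension, $Z'$ is the full complement. Finally, $\mathbf y$ and all elements of $Z'$ vanish at $0$.

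For (b), choose $\alpha$ with $\varphi(\alpha)=1$ and put $\mathbf y=\alpha H\mathbf g$. The block $H^{-1}\succeq0.8\,I$ is positive definite, and its Schur complement $1-\varphi$ is zero. Both assertions follow. ∎

**Example 2.3.** For $E=0$ and $\rho=1$ we obtain $\alpha=1/\sqrt2$ and $q_{j+1}=q_j-\sqrt2\,\mathbf g$. By choosing $\mathbf g$, this update can be hidden from any $\nu-1$ linear measurements of $W$. The block $E$ will allow us to hide it from a number of measurements of order $\nu^2$.

## 3 An adversary for inner products

A *query* is a linear functional on the space of forms. The following result does not yet involve a matrix $A$.

**Proposition 3.1.** *Let $d\ge10^7$ and $0<\eta\le1$. Consider a deterministic procedure which adaptively makes at most $10^{-9}d^2$ queries and then returns $p\in\mathcal P_d$ with $p(0)=1$. There is a positive semidefinite form $W$, with $W_{00}=1$ and $\operatorname{tr}W=d+1$, on which its output satisfies*
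$$W(p,p)\ge1-\eta,$$
*although some $p^\star\in\mathcal P_d$ satisfies*
$$p^\star(0)=1,\qquad W(p^\star,p^\star)=0,\qquad|p^\star|\le d^2/\sqrt\eta .$$

The proof occupies this section. We state an invariant in §3.1, restore it after a batch of queries in §3.2, and conclude in §3.3. No attempt is made to optimize constants.

### 3.1 The invariant

Put
$$
\gamma=10^{-7},\qquad \ell=\lfloor\gamma d\rfloor,\qquad L=\lfloor d/20\rfloor,\qquad\tau=\sqrt{\eta/d}.
$$
Add $W\mapsto\operatorname{tr}W$ as a first query and $W\mapsto W(p,p)$ as a last one. Since $\ell L\ge10^{-9}d^2+2$, we can divide the queries into $\ell$ rounds of $L$ queries, padding with zero functionals. There are at most $\gamma d^2$ queries in total.

After $j$ rounds the adversary holds a positive definite form $W_j$ which agrees with all answers given so far. It also holds a chain $q_0,\dots,q_j$ for $W_j$, with complement $Z_j\cong\mathbb R^{d-j}$. Let $M_j$ represent the coefficient norm on $Z_j$, so that $|\mathbf v|^2=\mathbf v^TM_j\mathbf v$. For symmetric $E$ define
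$$
\|E\|_{(j)}^2=\|E\|_F^2+\gamma\|M_j^{1/2}E\|_F^2 .
$$
We maintain three properties.

* **(I1)** $q_0=1$, $q_i(0)=\tau$ for $1\le i\le j$, and $|q_j|\le1+3j\sqrt d$.
* **(I2)** $\operatorname{tr}M_j\le d+j/\gamma$. In particular $\operatorname{tr}M_j\le2d$.
* **(I3)** There are a subspace $\mathcal G_j\subset\mathbb R^{d-j}$ of dimension at least $3d/4$ and a linear map $E_j$ from $\mathcal G_j$ to the symmetric matrices with the following property. For all $\mathbf g\in\mathcal G_j$, every query made so far vanishes on $[\mathbf g,E_j(\mathbf g)]$, and $\|E_j(\mathbf g)\|_{(j)}\le\|\mathbf g\|/10$.

For $j=0$, let $W_0$ make the monomials orthonormal, and take $q_0=1$, $M_0=I$, $\mathcal G_0=\mathbb R^d$ and $E_0=0$.

### 3.2 One round

Let $j<\ell$, and write $\nu=d-j$ and $M=M_j$.

*Step 1: answering the queries.* Answer the next $L$ queries according to $W_j$. Restrict $\mathbf g\in\mathcal G_j$ by requiring that these queries vanish on $[\mathbf g,E_j(\mathbf g)]$, and that
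$$
\operatorname{tr}(ME_j(\mathbf g))=0. \tag{3.1}
$$
These $L+1$ linear conditions leave a subspace $\mathcal G$ of dimension at least $d/2$.

*Step 2: choosing the coupling vector.* Forms with $q_0,\dots,q_j$ in their null space correspond to symmetric matrices $X$ on $Z_j$. Such a form is annihilated by all queries made so far precisely when $X$ is Frobenius-orthogonal to a certain subspace $\mathcal K$ of symmetric matrices. Its dimension is $r\le\gamma d^2$. The essential point is that $\mathcal K$ is fixed before $\mathbf g$ is chosen.

Let $Q_1,\dots,Q_r$ be an orthonormal basis of $\mathcal K$. The orthogonal projection of $\mathbf g\mathbf w^T+\mathbf w\mathbf g^T$ onto $\mathcal K$ is
$$
R(\mathbf g,\mathbf w)=2\sum_{i=1}^r(\mathbf g^TQ_i\mathbf w)\,Q_i .
$$
For any two orthonormal bases $(\mathbf g_a)$ and $(\mathbf w_b)$ of $\mathbb R^\nu$, orthonormality of the $Q_i$ gives
$$\sum_{a,b}R(\mathbf g_a,\mathbf w_b)^2=4\sum_iQ_i^2.$$
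The sum of squares of a complete orthonormal basis of the symmetric matrices is independent of that basis, and equals $\frac{\nu+1}2I$. Hence $\sum_iQ_i^2\preceq dI$, and (I2) yields
$$
\sum_{a,b}\|R(\mathbf g_a,\mathbf w_b)\|_{(j)}^2\le4r+4\gamma d\operatorname{tr}M\le12\gamma d^2 .
$$
Let $(\mathbf g_a)$ contain a basis of $\mathcal G$. Over this basis, the mean of $\sum_b\|R(\mathbf g_a,\mathbf w_b)\|_{(j)}^2$ is at most $24\gamma d$, and the mean of $\mathbf g_a^TM\mathbf g_a$ is at most $4$. We can therefore fix a unit vector $\mathbf g\in\mathcal G$ with
$$
\sum_b\|R(\mathbf g,\mathbf w_b)\|_{(j)}^2\le48\gamma d,\qquad\mathbf g^TM\mathbf g\le8. \tag{3.2}
$$
Write $R(\mathbf w)=R(\mathbf g,\mathbf w)$. By (3.2), the quadratic form $\|R(\mathbf w)\|_{(j)}^2$ has at most $d/10$ eigenvalues above $480\gamma<10^{-4}$. Thus
$$
\|R(\mathbf w)\|_{(j)}\le\|\mathbf w\|/100 \tag{3.3}
$$
on a subspace of codimension at most $d/10$.

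*Step 3: extending the chain.* Apply Proposition 2.2(a) with $E=E_j(\mathbf g)$, taking $\rho=\tau$ if $j=0$ and $\rho=1$ otherwise. This defines $\alpha$, $\mathbf y$, $W_{j+1}$ and $q_{j+1}$. All answers remain valid. Since $|\mathbf y|\le\frac32\sqrt{2d}\le3\sqrt d$, property (I1) follows from (2.2).

Let $H=(I+\alpha E)^{-1}$, and let the columns of $Y\in\mathbb R^{\nu\times(\nu-1)}$ be a $W_{j+1}$-orthonormal basis of $Z_{j+1}$. Then $Y^T\mathbf g=0$ and $Y^TH^{-1}Y=I$, so the singular values of $Y$ lie in $[0.9,1.1]$. Adjoining $H\mathbf g/(\mathbf g^TH\mathbf g)^{1/2}$ gives an $H^{-1}$-orthonormal basis of $\mathbb R^\nu$. Consequently,
$$
YY^T=H-\frac{H\mathbf g\mathbf g^TH}{\mathbf g^TH\mathbf g},\qquad M_{j+1}=Y^TMY. \tag{3.4}
$$
Using $H\preceq I-\alpha E+2\alpha^2E^2$, together with (3.1) and (I3), we find
$$
\operatorname{tr}M_{j+1}\le\operatorname{tr}(MH)\le\operatorname{tr}M+2\|M^{1/2}E\|_F^2\le\operatorname{tr}M+1/\gamma .
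$$
This proves (I2).

We need one more estimate. From $H-I=-\alpha EH$ and (I3) we get $\sqrt\gamma\,\|M^{1/2}(H-I)\|\le1/9$. By (3.2), $\sqrt\gamma\,\|M^{1/2}H\mathbf g\|\le\sqrt{8\gamma}+1/9$. Also $\|H\mathbf g\|/(\mathbf g^TH\mathbf g)\le11/9$. Inserting these bounds into (3.4) gives
$$
\sqrt\gamma\,\|M^{1/2}(YY^T-I)\|\le1. \tag{3.5}
$$

*Step 4: restoring (I3).* The matrices
$$
X(\mathbf w)=\mathbf g\mathbf w^T+\mathbf w\mathbf g^T-R(\mathbf w)
$$
are orthogonal to $\mathcal K$, so all queries made so far vanish on the corresponding forms. Restrict $\mathbf w$ to the subspace of (3.3), and impose $\mathbf g^T\mathbf w=0$ and $\mathbf y^TX(\mathbf w)\mathbf y=0$. The remaining dimension is at least $\nu-d/10-2\ge3d/4$.

By (2.2), relative to the extended chain the form $X(\mathbf w)$ is $[\mathbf g',E']$, where
$$
\mathbf g'=-(\mathbf g^T\mathbf y)\,Y^T\mathbf w+Y^TR(\mathbf w)\mathbf y,\qquad E'=-Y^TR(\mathbf w)Y .
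$$
As $\mathbf w$ lies in the range of $Y$,
$$
\|\mathbf g'\|\ge(0.9\cdot0.9-1.1\cdot0.01\cdot1.5)\|\mathbf w\|\ge\|\mathbf w\|/2 .
$$
Hence the linear map $\mathbf w\mapsto\mathbf g'$ is injective. Let $\mathcal G_{j+1}$ be its range, and set $E_{j+1}(\mathbf g')=E'$.

By (3.3), $\|E'\|_F\le0.02\|\mathbf w\|$. By (3.3)–(3.5),
$$
\begin{aligned}
\sqrt\gamma\,\|M_{j+1}^{1/2}E'\|_F&=\sqrt\gamma\,\|M^{1/2}YY^TR(\mathbf w)Y\|_F\\
&\le1.1\big(\sqrt\gamma\,\|M^{1/2}R(\mathbf w)\|_F+\|R(\mathbf w)\|_F\big)\le0.03\|\mathbf w\| .
\end{aligned}
$$
Therefore $\|E'\|_{(j+1)}\le0.05\|\mathbf w\|\le\|\mathbf g'\|/10$, which is (I3).

### 3.3 The last update

After $\ell$ rounds the procedure has returned $p$. By (2.1) and (I1),
$$W_\ell(p,p)\ge(1+\ell\tau^2)^{-1}\ge1-\eta .$$
Take a unit vector $\mathbf g\in\mathcal G_\ell$ and apply Proposition 2.2(b) with $E=E_\ell(\mathbf g)$. The resulting form $W$ agrees with every answer. Thus the procedure returns $p$ on $W$, and $W(p,p)=W_\ell(p,p)$ and $\operatorname{tr}W=d+1$. No update has changed $W_{00}=W(q_0,q_0)=1$.

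The null vector $p^\star=(q_\ell-\mathbf y)/\tau$ has value $1$ at the origin, and
$$
|p^\star|\le\frac{1+3\ell\sqrt d+\frac52\sqrt{2d}}{\tau}\le\frac{d^{3/2}}\tau=\frac{d^2}{\sqrt\eta}.
$$
This proves Proposition 3.1. ∎

## 4 Some special matrices

A singular form need not be the Gram matrix of a Krylov sequence. We therefore store $W$ in the right-hand side, and let $A$ be a weighted shift independent of $W$. After describing the construction in §4.1, we treat Krylov methods in §4.2 and general methods in §4.3. The parameters are chosen in §4.4.

### 4.1 Weighted shifts

Let $d\ge10^7$, $J\ge0$ and $0<\theta,\eta<1$. Put $h=2J+1$ and $N=T+h(d+1)$, and assume
$$
2\,\theta^{J+1}\sqrt h\,d^3\le\eta^{3/2}. \tag{4.1}
$$
Let $\mu$ be a probability measure with finitely many atoms $\sigma\in[1,\sigma_{\max}]$, of masses $\mu_\sigma$.

Index $\mathbb R^{2N+1}$ cyclically by the *sites* $-N\le j\le N$, and let $(P\mathbf v)_j=v_{j+1}$. Let $D_\sigma$ be diagonal with entries
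$$
(D_\sigma)_j=\theta^{\min(|j|,J+1)}\cdot\begin{cases}1,&j\le0,\\ \sigma^{-1/2},&j>0.\end{cases}
$$
Define
$$
B_\sigma=D_\sigma PD_\sigma^{-1},\qquad B=\bigoplus_\sigma B_\sigma\otimes I_h,\qquad A=B\otimes I_s,
$$
where $s=Tn_0+d+1$ and $n_0$ is the order of $B$. The singular values of $A$ are the ratios $(D_\sigma)_j/(D_\sigma)_{j+1}$, so
$$
\kappa(A)\le\sigma_{\max}/\theta^2. \tag{4.2}
$$

Index the unit vectors $\mathbf e_r$ of $\mathbb R^h$ by $|r|\le J$. Given $\mathbf a_0,\dots,\mathbf a_d\in\mathbb R^s$ with Gram matrix $(W_{ij})$, put
$$
\mathbf v_{hi+r}=\mathbf e_r\otimes\mathbf a_i\qquad(0\le i\le d,\ |r|\le J),
$$
and put $\mathbf v_j=0$ at all other sites. The component of $\mathbf b$ at $(\sigma,j)$ is defined to be $\sqrt{\mu_\sigma}\,(D_\sigma)_j\mathbf v_j$. For a polynomial $f(z)=\sum_tf_tz^t$ we then have
$$
(f(A)\mathbf b)_{\sigma,j}=\sqrt{\mu_\sigma}\,(D_\sigma)_j\sum_tf_t\mathbf v_{j+t}. \tag{4.3}
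$$

**Proposition 4.1.** *Consider a $(T,m)$-method with $m\le10^{-9}d^2$, and any rule assigning to each of its runs a polynomial $p\in\mathcal P_d$ with $p(0)=1$. The vectors $\mathbf a_i$ can be chosen so that*
$$
\Big\|\sum_ip_i\mathbf a_i\Big\|^2\ge1-\eta,\qquad\|\mathbf r_{hd}\|\le\eta\|\mathbf b\|,\qquad 1\le\|\mathbf b\|^2\le\Omega+\eta,
$$
*where $\Omega=\sum_{|j|\le J}\theta^{2|j|}$. Moreover, all vectors generated from $\mathbf b$ are orthogonal to all vectors generated from the auxiliary vectors of that run.*

*Proof.* The auxiliary vectors of a run lie in $\mathbb R^{n_0}\otimes\mathcal A$ for a subspace $\mathcal A\subset\mathbb R^s$ of dimension at most $Tn_0$. Both $A$ and $A^T$ act only on the first factor. Hence every listed vector has the form
$$\sum_i\mathbf c_i\otimes\mathbf a_i+\mathbf c,\qquad\mathbf c\in\mathbb R^{n_0}\otimes\mathcal A,$$
where $\mathbf c_i$ and $\mathbf c$ are determined by the preceding inner products. If all $\mathbf a_i$ are orthogonal to $\mathcal A$, the inner product of two such vectors is
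$$\sum_{i,j}(\mathbf c_i^T\mathbf c_j')\,W_{ij}+\mathbf c^T\mathbf c' .$$

Simulate the method using this expression. Each inner product costs one query, so Proposition 3.1 applies. When the run is over, choose vectors $\mathbf a_i\in\mathcal A^\perp$ with the resulting Gram matrix. This is possible because $\dim\mathcal A^\perp\ge d+1$. By induction on the operations, the actual run coincides with the simulation. This proves the first inequality and the orthogonality.

Since $\|\mathbf a_0\|=1$ and $\sum_{i\ge1}\|\mathbf a_i\|^2=d$, condition (4.1) gives
$$1\le\|\mathbf b\|^2\le\Omega+\theta^{2J+2}hd\le\Omega+\eta .$$
Now take $f(z)=p^\star(z^h)$ in (4.3). The components with $|j|\le J$ vanish, because $\sum_ip_i^\star\mathbf a_i=0$. At the other sites $(D_\sigma)_j\le\theta^{J+1}$. Consequently,
$$
\|\mathbf r_{hd}\|\le\theta^{J+1}\sum_i|p_i^\star|\,\Big(\sum_j\|\mathbf v_j\|^2\Big)^{1/2}\le\theta^{J+1}\sqrt h\,(d+1)\frac{d^2}{\sqrt\eta}\le\eta . \qquad∎
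$$

### 4.2 Krylov methods and almost unitary matrices

Let $\mu$ be the unit mass at $\sigma=1$. All weights of the shift then lie in $[\theta,1/\theta]$, so
$$
\|A-P\otimes I\|\le\theta^{-1}-1. \tag{4.4}
$$
A Krylov method has residual $f(A)\mathbf b$, where $f$ is determined by the run, $f(0)=1$ and $\deg f\le T+1$. Apply Proposition 4.1 with $p_i=f_{hi}$.

For $|r|\le J$, the $\mathbf e_r$-component of (4.3) at site $r$ equals $\theta^{|r|}\sum_ip_i\mathbf a_i$. Indeed, no index wraps around, since $J+T+1\le N$. Summing over $r$ gives
$$
\frac{\|\mathbf b-A\mathbf x\|^2}{\|\mathbf b\|^2}\ge\frac{\Omega(1-\eta)}{\Omega+\eta}\ge(1-\eta)^2. \tag{4.5}
$$

### 4.3 General methods

To prevent a method from inverting $A$ by means of $A^T$, we spread the singular values. This uses a standard Chebyshev argument; compare [13].

**Proposition 4.2.** *Let $0<\beta\le1/2$ and $\sigma_{\max}=1+6T^3/\beta$. There is a probability measure $\mu$ on $T+2$ points of $[1,\sigma_{\max}]$ such that*
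$$
\|\mathbf u(0)\|^2\le(1+3\beta)\sum_\sigma\mu_\sigma\|\mathbf u(\sigma)\|^2
$$
*for every vector-valued polynomial $\mathbf u$ of degree at most $T$.*

*Proof.* Substitute $\sigma=1+(\sigma_{\max}-1)(1-t)/2$. The points $\sigma=1$ and $\sigma=0$ become $t=1$ and $t=1+\xi$, where $\xi=\beta/(3T^3)$. Give mass $1-\beta$ to $t=1$, and distribute mass $\beta$ equally over the zeros of the Chebyshev polynomial $C_{T+1}$.

Write $\mathbf u=\sum_{i=0}^T\mathbf u_iC_i(t)$, and let $V$ be the mean of $\|\mathbf u\|^2$ over these zeros. Discrete orthogonality gives $\sum_i\|\mathbf u_i\|^2\le2V$. Also,
$$0\le C_i(1+\xi)-1\le\cosh(i\sqrt{2\xi})-1\le2i^2\xi\qquad(i\le T).$$
Returning to the variable $\sigma$, we obtain
$$\|\mathbf u(0)\|\le\|\mathbf u(1)\|+2T^2\xi\sqrt{2TV}\le\|\mathbf u(1)\|+\beta\sqrt V .$$
By Cauchy–Schwarz, the square of the right-hand side is at most
$$\Big(\frac1{1-\beta}+\beta\Big)\big((1-\beta)\|\mathbf u(1)\|^2+\beta V\big).$$
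The first factor is at most $1+3\beta$. ∎

Use this measure in §4.1. The output of a general method is $\psi(A,A^T)\mathbf b$ plus a vector generated from auxiliary vectors. Here $\psi$ is a noncommutative polynomial of degree at most $T$, determined by the run. The $\mathbf e_0$-component of $\mathbf b-A\psi(A,A^T)\mathbf b$ at $(\sigma,0)$ is $\sqrt{\mu_\sigma}\,\mathbf u(\sigma)$, where
$$
\mathbf u(\sigma)=\mathbf a_0-\sum_{i=0}^dc_i(\sigma)\mathbf a_i,\qquad c_i(\sigma)=\big(B_\sigma\psi(B_\sigma,B_\sigma^T)\big)_{0,hi}\,(D_\sigma)_{hi}.
$$

We claim that each $c_i$ is a polynomial of degree at most $T$, and that $c_0(0)=0$. Expand the matrix entry as a sum over walks from site $0$ to site $hi$. These walks have length at most $T+1$, so they do not use the edge between $N$ and $-N$. The only other edge depending on $\sigma$ joins sites $0$ and $1$. Its weight is proportional to $\sqrt\sigma$.

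A walk ending at $hi>0$ crosses this edge an odd number of times, and one factor $\sqrt\sigma$ is canceled by $(D_\sigma)_{hi}$. A walk ending at $0$ crosses it an even number of times. This number is positive, because the leftmost factor $B_\sigma$ forces the first step to go to site $1$. The claim follows.

Thus $\mathbf u(0)=\sum_ip_i\mathbf a_i$ for a polynomial $p$ determined by the run, with $p(0)=1$. Apply Proposition 4.1 with this rule. By orthogonality, the auxiliary part of the output cannot reduce the residual. Proposition 4.2 now gives
$$
\frac{\|\mathbf b-A\mathbf x\|^2}{\|\mathbf b\|^2}\ge\frac{1-\eta}{(1+3\beta)(\Omega+\eta)}. \tag{4.6}
$$

### 4.4 Choice of the parameters

*Proof of Theorem 1.2.* For (a), take
$$J=0,\qquad d=k,\qquad\eta=\beta=\varepsilon/5,\qquad\theta=\eta^{3/2}/(2k^3).$$
Then (4.1) holds, $h=\Omega=1$, and the right-hand side of (4.6) is at least $1-5\eta=1-\varepsilon$. The bound on $\kappa(A)$ follows from (4.2). The order of $A$ depends only on $k$ and $T$.

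For (b) and (c), put $\eta=\varepsilon$ and $\theta=1/(1+\delta)$, with $\delta=1$ in case (b). Let $J\ge0$ be minimal with $2\theta^{J+1}k^3\le\varepsilon^{3/2}$, and put $d=\lfloor k/h\rfloor$. Then $h=\mathcal O(\delta^{-1}\log(k/\varepsilon))$. For suitable $c$ and $C$ we have $d\ge10^7$ and $m\le10^{-9}d^2$. Since $hd\le k$, condition (4.1) holds and $\|\mathbf r_k\|\le\|\mathbf r_{hd}\|$.

Part (c) follows from (4.4) and (4.5). For (b), take $\beta=1/10$. Then $\Omega\le5/3$, the right-hand side of (4.6) exceeds $1/4$, and (4.2) gives $\kappa(A)\le244\,T^3$.

In all cases $h,d\le k$, so the order $n_0s$ of $A$ is polynomially bounded in $k+T$. ∎

*Proof of Corollary 1.3.* For (i), suppose that $m_k\le ck^2$ for some $k\ge C$. Part (a) gives $\Lambda\ge(1-\varepsilon)/\varepsilon$ with $k$ and $n$ fixed. Letting $\varepsilon\to0$ yields a contradiction.

For (ii), the order and condition number in part (b) are bounded by powers of $k$ independent of $\varepsilon$. On these systems, $\Lambda\le k^a$ for some fixed $a>0$ and all large $k$. Now apply (b) with $\varepsilon=k^{-a-1}$. ∎

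## 5 Connection with earlier work

**Remark 5.1.**

(a) The recurrences of [1, 2] survive a perturbation of a unitary matrix of bounded *rank*, whatever its norm. Theorem 1.2(c) shows that a perturbation of arbitrarily small fixed *norm* can rule out even near-optimal short recurrences for Krylov iterates. The restriction to Krylov methods is necessary in (c), since CG on the normal equations solves well-conditioned systems quickly. Parts (a) and (b) also cover such methods.

(b) Answering queries first and fixing the instance afterwards is the resisting oracle technique of Nemirovsky & Yudin [14]. The lower bounds for linear systems in [3, 13] count matrix-vector products; see also the recent work [4] on that measure of cost. Such bounds cannot separate a short recurrence from GMRES, which uses only $k$ products. Bilinear and general linear measurements of a matrix have been studied in [10, 15], for other tasks. The new ingredient here is §3.2, which keeps the construction going for a number of rounds proportional to $d$, with polynomially bounded coefficients.

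(c) The theorem concerns the operations of Definition 1.1. Sketched GMRES [12] obtains near-optimal residuals with high probability from a random embedding. A sparse embedding [5] can be applied in $\mathcal O(n)$ operations by accessing individual entries of a vector, and so lies outside this model. We prove no lower bound for randomized methods that may fail with small probability, even if they use only the operations of Definition 1.1.

## 6 Conclusion

No deterministic short recurrence built from the usual vector operations is near-optimal for all matrices. The quadratic number of inner products in GMRES is necessary, up to a constant factor, even when an arbitrary loss in the residual and arbitrarily many further matrix-vector products are allowed. The proof builds a kernel polynomial progressively, adding one term for every $\lfloor d/20\rfloor$ measurements, and creates a small residual only after the method has stopped.
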